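\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\cee}{\mathcal C}
\newcommand{\ce}{\mathcal C_{\rm le}}
\newcommand{\mee}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of the Gumbel law for maximal non-critical clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} We give an elementary proof of the theorem of van der Hofstad and Redig that the largest non-critical cluster in a box has Gumbel fluctuations. For subcritical percolation, it consists of deleting one cluster and integrating a linear differential equation, and it gives an explicit error bound. With one local modification added, the method also covers finite supercritical clusters and mixing random fields, where it removes a second moment hypothesis.
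\end{quote}

\section{Introduction and main results}

Bazant \cite{Baz} predicted, from simulations and a renormalization argument, that the largest subcritical percolation cluster in a box fluctuates like a maximum of independent geometric variables. Van der Hofstad and Redig \cite{HR} proved this under a regularity assumption on the cluster tail, together with versions for finite supercritical clusters and for dependent fields. Their proof rests on the exponential law for occurrence times of rare patterns \cite{ACRV}.

In this paper we prove these Gumbel laws directly. Let $N$ be the number of large clusters in the box. Given that a set $A$ is a cluster, the remaining clusters are those of percolation with $A$ and its neighbors deleted, and this deletion rarely changes the number of large clusters. Hence $g(s)=\E s^N$ nearly solves $g'=(\E N)g$, and $\pee(N=0)=g(0)$ is nearly $e^{-\E N}$.

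\subsection{The model}

Let $\pee$ be a translation invariant law for $\omega\in\{0,1\}^{\Z^d}$, and call $x$ occupied if $\omega(x)=1$ and vacant otherwise. For site percolation, $\pee=\pee_p$ is the product measure of density $p\in(0,1)$, with critical value $p_c$. Clusters are the nearest-neighbor components of the occupied sites. We write $\cee(x)=\cee(x,\omega)$ for the cluster of $x$, which is empty if $x$ is vacant. The left endpoint of a finite set is its lexicographic minimum. Put $\ce(x)=\cee(x)$ if $\cee(x)$ is finite with left endpoint $x$, and $\ce(x)=\varnothing$ otherwise. For real $m\ge1$, let
\[
\pi_m=\pee(m\le|\cee(0)|<\infty),\qquad q_m=\pee(|\ce(0)|\ge m).
\]

Distances are graph distances. We write $\bar A$ for $A$ together with its neighbors, so that $|\bar A|\le(2d+1)|A|$, and $\omega_A$ for $\omega$ with all sites outside $A$ made vacant. Let $B_n=[-n,n]^d\cap\Z^d$. Its inner boundary $\partial B_n=B_n\setminus B_{n-1}$ has at most $2d(2n+1)^{d-1}$ sites. The size of the maximal finite cluster, with zero boundary conditions, is
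\[
\mee_n=\max\{|\cee(x,\omega_{B_n})|:\ x\in B_n,\ |\cee(x)|<\infty\},
\]
where $\max\varnothing=0$. Finally, put
\begin{equation}\label{un}
\lambda_{n,m}=|B_n|q_m,\qquad u_n=\min\{u\in\Z:\ u\ge0,\ \lambda_{n,u+1}\le1\}.
\end{equation}

\subsection{Main results for site percolation}

The first two statements are Theorems 1.1 and 1.2 of \cite{HR}. As there, $\zeta$ and $\eta$ are positive and finite.

\begin{theorem}\label{sub}
Let $p<p_c$, and suppose that
\begin{equation}\label{subass}
\lim_{m\to\infty}\pi_{m+1}/\pi_m=e^{-\zeta}.
\end{equation}
Then $u_n\to\infty$, and there are $a>0$ and $a_n\in[a,1]$ such that, for every $x\in\Z$,
\[
\pee_p(\mee_n\le u_n+x)=e^{-a_ne^{-\zeta x}}+o(1).
\]
\end{theorem}

\begin{theorem}\label{sup}
Let $d\ge2$ and $p>p_c$, and suppose that, for every $x\in\R$,
\begin{equation}\label{supass}
\lim_{m\to\infty}\pi_{m+xm^{1/d}}/\pi_m=e^{-x\eta\frac{d-1}{d}}.
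\end{equation}
Then $u_n\to\infty$ and, for every $x\in\R$,
\[
\lim_{n\to\infty}\pee_p(\mee_n\le u_n+xu_n^{1/d})=\exp\big(-e^{-x\eta\frac{d-1}{d}}\big).
\]
\end{theorem}

We deduce Theorem \ref{sub} from the following inequality, which needs no assumption on the tail.

\begin{theorem}\label{explicit}
For $p<p_c$ and all integers $m,n\ge1$,
\[
\big|\pee_p(\mee_n<m)-e^{-\lambda_{n,m}}\big|\le(2d+1)|B_n|\pi_m^2+|\partial B_n|\pi_m.
\]
\end{theorem}

Section \ref{general} contains the two remaining Gumbel laws of \cite{HR}: the one for dependent fields, and the supercritical one without \eqref{supass}.

\subsection{Discussion of the results}

\subsubsection{Relation to earlier proofs}
The proof in \cite{HR} localizes the rare events, checks a second moment condition, compares two occurrence times, applies \cite{ACRV}, and uses the FKG inequality to show that the parameter of the exponential law tends to one. Van der Hofstad and Kager \cite{HK} extend its scope, but quote \cite{HR} for the passage from cluster tails to maxima.

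The other route is the Chen--Stein bound of \cite{AGG}. Couronn\'e \cite{Cou} uses it for finite clusters of the supercritical FK model, and Arias-Castro \cite{AC} for the largest cluster on a tree. That route needs dependency neighborhoods and an estimate for pairs of nearby clusters, and on $\Z^d$ also a truncation of the clusters.

Our proof of Theorem \ref{sub} uses no Poisson approximation theorem, correlation inequality, truncation or pair estimate. It needs only the independence of disjoint sets of sites and a union bound. For the other results we do truncate and estimate pairs, in a self-contained way.

\subsubsection{Origin of the ideas}
Differentiating a generating function to estimate $\pee(N=0)$ is the method of Janson \cite{Jan}, and Lemma \ref{ode} is an elementary form of the size-bias version of Stein's method \cite{BHJ}. Couplings that delete a component are standard for random graphs; see \cite{BHJ,Pen}. Conditioning on a cluster and its vacant boundary appears in \cite[Proposition 3.7]{HR}.

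In the dependent case, the idea of gluing close clusters and decoupling distant ones is that of Couronn\'e \cite{Cou}, who combines it with ratio weak mixing and the Wulff asymptotics. We show that the mixing and tail hypotheses of \cite{HR} are enough for it.

\subsubsection{The tail assumptions}
The ratio limit theorem of Madras \cite{Mad99}, in the form of \cite[Corollaries 1.10 and 1.12]{HK}, states that for site percolation in $d\ge2$,
\begin{equation}\label{ratio}
\lim_{m\to\infty}\frac{\pi_{m+1}}{\pi_m}=\lim_{m\to\infty}\frac{q_{m+1}}{q_m}=
\begin{cases}e^{-\zeta}\in(0,1),&p<p_c,\\ 1,&p>p_c.\end{cases}
\end{equation}
Thus \eqref{subass} always holds. We use \eqref{ratio} only for Theorem \ref{gensup} and Proposition \ref{norate}. All other proofs use no outside result.

\subsubsection{Organization}
Section \ref{heur} explains the idea, Section \ref{general} states the general results, and Section \ref{proofs} contains the proofs. The whole proof of Theorem \ref{sub} is in Sections \ref{prep} and \ref{bern}.

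\section{Extremes and generating functions: heuristics}\label{heur}

Let $N$ count the clusters with at least $m$ sites in $B_n$, so that $\{\mee_n<m\}=\{N=0\}$. The derivative of $g(s)=\E s^N$ is $\E[Ns^{N-1}]$. The factor $N$ selects one large cluster, and the factor $s^{N-1}$ records the others. If the others do not notice the selected one, then $g'=(\E N)g$, and $g(1)=1$ gives $g(0)=e^{-\E N}$.

We must therefore bound the influence of one large cluster on the rest. In subcritical percolation this is immediate, because vacating sites cannot create a large cluster. In general one large cluster might attract a second. But two close clusters can be glued cheaply into one of size $2m$, and such a cluster is much rarer than one of size $m$.

\section{General results}\label{general}

\subsection{The conditions}

The first two definitions are those of \cite{HR}, with the correction to the second noted in \cite{HK}.

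\begin{definition}[Finite energy and mixing]
The law $\pee$ has \emph{finite energy} if, for some $\delta>0$, each state of a site has conditional probability at least $\delta$ given all other sites. It is \emph{NUEM} (non-uniformly exponentially $\varphi$-mixing) if there are $C,c>0$ such that
\begin{equation}\label{mix}
|\pee(E\cap F)-\pee(E)\pee(F)|\le C|V|e^{-c\dist(V,W)}\pee(F)
\end{equation}
whenever $E$ and $F$ are determined by disjoint finite sets of sites $V$ and $W$, respectively.
\end{definition}

\begin{definition}[Subcritical clusters]
The law $\pee$ has \emph{subcritical clusters} if all clusters are a.s.\ finite and, for some $0<\xi\le\zeta<\infty$,
\begin{equation}\label{subc}
e^{-\zeta}\le\liminf_{m\to\infty}\frac{q_{m+1}}{q_m}\le\limsup_{m\to\infty}\frac{q_{m+1}}{q_m}\le e^{-\xi}.
\end{equation}
\end{definition}

One further condition lets us treat both phases together.

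\begin{definition}[Doubling]
The law $\pee$ satisfies the \emph{doubling condition} with exponent $\beta\in(0,1]$ if there is $b>0$ such that $\pi_{2m}\le e^{-bm^\beta}\pi_m$ for all large integers $m$.
\end{definition}

\subsection{The Poisson law}

\begin{theorem}[Poisson law]\label{poisson}
Let $\pee$ have finite energy, be NUEM, and satisfy the doubling condition with exponent $\beta$. There are $C,c>0$ such that, for all $n\ge1$ and all integers $m\ge C$,
\[
\big|\pee(\mee_n<m)-e^{-\lambda_{n,m}}\big|\le C\lambda_{n,m}\big(e^{-cm^\beta}+m/n\big).
\]
\end{theorem}

\subsection{Main results}

\begin{theorem}[Subcritical Gumbel law]\label{gensub}
Let $\pee$ have finite energy, be NUEM, and have subcritical clusters. Then $u_n\to\infty$, and there are $a_n\in[e^{-\zeta},1]$ such that, for every integer $x\ge0$,
\begin{equation}\label{sandwich}
e^{-a_ne^{-\xi x}}-o(1)\le\pee(\mee_n\le u_n+x)\le e^{-a_ne^{-\zeta x}}+o(1).
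\end{equation}
For integers $x<0$ this holds with $\xi$ and $\zeta$ interchanged. Moreover, there is $\rho>0$ such that, for every $x\in\Z$,
\begin{equation}\label{rate}
\pee(\mee_n\le u_n+x)=e^{-\lambda_{n,u_n+x+1}}+O(n^{-\rho}).
\end{equation}
\end{theorem}

This is \cite[Theorem 3.6]{HR} without its second moment hypothesis, and with two corrections to the statement in the arXiv version. First, the two bounds in \eqref{sandwich} are printed there in the opposite order, and without the $o(1)$ terms that appear in the proof. Second, for $\xi=\zeta$, the error $n^{-\rho}$ is asserted there with $a_ne^{-\zeta x}$ in place of $\lambda_{n,u_n+x+1}$. Proposition \ref{norate} shows that this is false, even for site percolation. The polynomial rate holds in the form \eqref{rate}, for which $\xi=\zeta$ is not needed.

The last result is \cite[Theorem 3.9]{HR}, with $a_n=1$ as in \cite[Theorem 1.16]{HK}.

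\begin{theorem}[Supercritical Gumbel law]\label{gensup}
Let $d\ge2$ and $p>p_c$. For every $x\in\R$ there are integers $u_n(x)\uparrow\infty$ such that $\pee_p(\mee_n\le u_n(x))\to e^{-e^{-x}}$.
\end{theorem}

\section{Proofs}\label{proofs}

Below, $C$ and $c$ are positive constants that depend only on $\pee$ and may change from line to line.

\subsection{Preparations}\label{prep}

\begin{lemma}[The differential equation]\label{ode}
Let $N=\sum_i\one_{E_i}$ be a finite sum of indicators. Then
\[
\big|\pee(N=0)-e^{-\E N}\big|\le\sup_{0<s\le1}\sum_i\big|\E[\one_{E_i}s^{N-1}]-\pee(E_i)\E s^N\big|.
\]
\end{lemma}

\begin{proof}
Put $\mu=\E N$ and $g(s)=\E s^N$. Without the absolute values, the sum equals $g'(s)-\mu g(s)$. Integrating the derivative of $e^{-\mu s}g(s)$ gives
\[
e^{-\mu}-\pee(N=0)=\int_0^1e^{-\mu s}\big(g'(s)-\mu g(s)\big)\,ds.\qedhere
\]
\end{proof}

Next we compare the two tails. Exactly $k$ translates of a set of $k$ sites contain the origin, so $\pee(|\cee(0)|=k)=k\,\pee(|\ce(0)|=k)$ for $k\ge1$. Summing over $k\ge m$ gives, for integers $m\ge1$ and any $\eps>0$,
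\begin{equation}\label{tails}
mq_m\le\pi_m\le(1+\eps)mq_m+\pi_{(1+\eps)m}.
\end{equation}
In particular, $\pi_m\sim mq_m$ if $\pi_{(1+\eps)m}/\pi_m\to0$ for every $\eps>0$.

In all our models $q_m$ is positive and tends to zero. Hence $u_n\to\infty$, and by \eqref{un}, for large $n$,
\begin{equation}\label{centre}
q_{u_n+1}/q_{u_n}<\lambda_{n,u_n+1}\le1<\lambda_{n,u_n}.
\end{equation}

\subsection{Maximal subcritical clusters in site percolation}\label{bern}

\begin{proof}[Proof of Theorem \ref{explicit}]
Call a set large if it has at least $m$ sites, and let $N$ be the number of large clusters of $\omega_{B_n}$. All clusters of $\omega$ are a.s.\ finite, so $\pee_p(\mee_n<m)=\pee_p(N=0)$.

For large connected $A\subseteq B_n$, let $E_A$ be the event that $A$ is a cluster of $\omega_{B_n}$, so that $N=\sum_A\one_{E_A}$. Let $N_A$ be the number of large clusters of $\omega_{B_n\setminus\bar A}$. On $E_A$ we have $N-1=N_A$. Also, $E_A$ is determined by the sites of $\bar A$, so it is independent of $N_A$. Therefore, for $0<s\le1$,
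\[
\big|\E[\one_{E_A}s^{N-1}]-\pee_p(E_A)\E s^N\big|
=\pee_p(E_A)\,\big|\E[s^{N_A}-s^N]\big|\le\pee_p(E_A)\,\pee_p(N_A\ne N).
\]
If no large cluster meets $\bar A$, then vacating $\bar A$ affects only small clusters, and $N_A=N$. Thus $\pee_p(N_A\ne N)\le(2d+1)|A|\pi_m$. Now $\sum_A|A|\pee_p(E_A)$ is the expected number of sites in large clusters of $\omega_{B_n}$, which is at most $|B_n|\pi_m$. By Lemma \ref{ode},
\[
\big|\pee_p(N=0)-e^{-\E N}\big|\le(2d+1)|B_n|\pi_m^2.
\]

It remains to compare $\E N$ with $\lambda_{n,m}$, the expected number of large clusters of $\omega$ with left endpoint in $B_n$. Both counts include all large clusters of $\omega$ contained in $B_{n-1}$. Any other cluster in either count contains a site $z\in\partial B_n$ with $|\cee(z)|\ge m$. So the counts differ by at most the number of such sites, and
\[
|e^{-\E N}-e^{-\lambda_{n,m}}|\le|\E N-\lambda_{n,m}|\le|\partial B_n|\pi_m.\qedhere
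\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
By \eqref{subass} and \eqref{tails}, $\pi_m\sim mq_m$, and so $q_{m+1}/q_m\to e^{-\zeta}$. Put $a_n=\lambda_{n,u_n+1}\in(0,1]$. By \eqref{centre}, $\liminf a_n\ge e^{-\zeta}$ and $u_n=O(\log n)$. For $m=u_n+x+1$,
\[
\lambda_{n,m}=a_n\frac{q_{u_n+x+1}}{q_{u_n+1}}=a_ne^{-\zeta x}+o(1),\qquad \pi_m=O(n^{-d}\log n).
\]
The error in Theorem \ref{explicit} is then $O(n^{-d}\log^2n+n^{-1}\log n)=o(1)$.
\end{proof}

\subsection{The Poisson law}

Finite energy, applied one site at a time, shows that each configuration on a finite set $V$ has conditional probability at least $\delta^{|V|}$ given the sites outside $V$.

\begin{lemma}[Gluing]\label{glue}
Let $\pee$ have finite energy, and let $\Gamma\ne\varnothing$ be a finite set of sites. Let $G$ be the event that there are finitely many finite clusters, with at least $k$ sites in total, whose union with $\Gamma$ is connected. Then
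$\pee(G)\le\delta^{-(2d+1)|\Gamma|}\pi_k$.
\end{lemma}

\begin{proof}
Fix $v\in\Gamma$. For $\omega\in G$, let $S$ be this connected union. Occupy $\Gamma$ and vacate $\bar\Gamma\setminus S$. Every neighbor of $S$ outside $S$ is now vacant, so $S$ is the cluster of $v$. Only sites of $\bar\Gamma$ have changed. Hence, on $G$, the event $\{k\le|\cee(v)|<\infty\}$ has conditional probability at least $\delta^{|\bar\Gamma|}$ given the sites outside $\bar\Gamma$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Call a quantity \emph{negligible} if it is at most $Ce^{-cm^\beta}q_m$ for large $m$. A polynomial in $m$ times a negligible quantity is negligible. For large $m$, doubling and \eqref{tails} give
\[
\pi_m\le4mq_m,\qquad \pi_{2m}\le4me^{-bm^\beta}q_m,\qquad q_m\le\pi_{2\lfloor m/2\rfloor}\le e^{-cm^\beta},
\]
and finite energy gives $q_m\ge\delta^{(2d+1)m}$. So $\pi_{2m}$, $q_m^2$ and $e^{-cm^2}$ are negligible. Let
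\[
E_x=\{m\le|\ce(x)|<2m\},\qquad N=\sum_{x\in B_n}\one_{E_x}.
\]
The event $E_x$ is determined by the sites of $x+B_{2m}$.

\smallskip\noindent{\it Step 1: $\pee(E_0\cap E_y)$ is negligible, uniformly in $y\ne0$.}
Let $r=\lfloor\eps m^\beta\rfloor$, where $\eps>0$ satisfies $\delta^{-(2d+1)\eps}\le e^{b/2}$. On $E_0\cap E_y$, the clusters of $0$ and $y$ are distinct.

Suppose that they are within distance $r$. Then there are $v\in B_{2m}$ and $w\in y+B_{2m}$, with $\dist(v,w)\le r$, in distinct finite clusters of size at least $m$. For each pair $v,w$, apply Lemma \ref{glue} to a fixed shortest path between them. This case has probability at most
$|B_{2m}|^2\delta^{-(2d+1)(r+1)}\pi_{2m}$, which is negligible by the choice of $\eps$.

For the other case, fix a possible value $A$ of $\ce(0)$ on $E_0$. The event $\{\ce(0)=A\}$ is determined by $\bar A$. The event $E_y\cap\{\dist(\cee(y),A)>r\}$ is determined by the sites of $y+B_{2m}$ at distance at least $r-1$ from $\bar A$. Apply \eqref{mix} with $F=\{\ce(0)=A\}$ and sum over $A$. This case has probability at most $q_m(q_m+C|B_{2m}|e^{-cr})$, which is also negligible.

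\smallskip\noindent{\it Step 2: the differential equation.}
For $x\in B_n$, let $N_x$ count the $y\in B_n\setminus(x+B_{m^2})$ for which $E_y$ occurs. For $0<s\le1$,
\begin{align*}
\big|\E[\one_{E_x}s^{N-1}]-\E[\one_{E_x}s^{N_x}]\big|&\le\sum_{y\in B_{m^2}\setminus\{0\}}\pee(E_0\cap E_y),\\
\big|\E[\one_{E_x}s^{N_x}]-\pee(E_x)\E s^{N_x}\big|&\le C|B_{2m}|e^{-c(m^2-4m)},\\
\big|\pee(E_x)\E s^{N_x}-\pee(E_x)\E s^N\big|&\le|B_{m^2}|q_m^2.
\end{align*}
The first and third lines are union bounds. The second is \eqref{mix} with $E=E_x$ and $F=\{s^{N_x}>t\}$, integrated over $t\in[0,1]$. All three bounds are negligible, so Lemma \ref{ode} gives
\[
|\pee(N=0)-e^{-\E N}|\le C\lambda_{n,m}e^{-cm^\beta}.
\]

\noindent{\it Step 3: back to $\mee_n$.}
We have $\lambda_{n,m}-\E N=|B_n|q_{2m}$. The events $\{N=0\}$ and $\{\mee_n<m\}$ agree unless $|\ce(x)|\ge2m$ for some $x\in B_n$, or a finite cluster of size at least $m$ meets $\partial B_n$. The additional error is therefore at most
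\[
2|B_n|q_{2m}+|\partial B_n|\pi_m\le C\lambda_{n,m}\big(e^{-cm^\beta}+m/n\big).\qedhere
\]
\end{proof}

\subsection{Maximal subcritical clusters in dependent fields}

\begin{proof}[Proof of Theorem \ref{gensub}]
By \eqref{subc}, $\pi_m=mq_m+\sum_{k>m}q_k\sim mq_m$, and $q_{2m}\le e^{-\xi m/2}q_m$ for large $m$. So doubling holds with $\beta=1$. By \eqref{subc} and \eqref{centre}, $c\log n\le u_n\le C\log n$ for large $n$, and $\lambda_{n,u_n+x+1}$ is bounded for fixed $x$. Theorem \ref{poisson} with $m=u_n+x+1$ now gives \eqref{rate}.

Put $a_n=\max\{\lambda_{n,u_n+1},e^{-\zeta}\}$, which is $\lambda_{n,u_n+1}+o(1)$ by \eqref{centre}. Applying \eqref{subc} $|x|$ times shows that $\lambda_{n,u_n+x+1}$ lies, up to $o(1)$, between $a_ne^{-\zeta x}$ and $a_ne^{-\xi x}$. This proves \eqref{sandwich} and its version for $x<0$.
\end{proof}

\subsection{Maximal supercritical clusters}

In this section $\beta=(d-1)/d$. Note that $\pee_p$ has finite energy and is NUEM.

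\begin{proof}[Proof of Theorem \ref{sup}]
By \eqref{supass} with $x=1$, there is $\theta<1$ such that each step $k\mapsto k+\lceil k^{1/d}\rceil$ multiplies $\pi_k$ by at most $\theta$, once $k$ is large. For fixed $\eps>0$ and large $m$, at least $c_\eps m^\beta$ successive steps fit into $[m,(1+\eps)m]$, with $c_\eps>0$. Hence $\pi_{(1+\eps)m}\le\theta^{c_\eps m^\beta}\pi_m$. This gives doubling and, by \eqref{tails}, $\pi_m\sim mq_m$.

Thus \eqref{supass} also holds for $q$. Letting $x\downarrow0$ and using monotonicity gives $q_{m+1}/q_m\to1$. By \eqref{centre}, $\lambda_{n,u_n}\to1$ and $u_n=O((\log n)^{1/\beta})$. For $m=\lfloor u_n+xu_n^{1/d}\rfloor+1$ we obtain $\lambda_{n,m}\to e^{-x\eta\beta}$, and Theorem \ref{poisson} completes the proof.
\end{proof}

For Theorem \ref{gensup} we use \eqref{ratio} and the following bounds: for some $\gamma,\gamma'>0$ and all large $m$,
\begin{equation}\label{stretched}
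e^{-\gamma m^\beta}\le\pi_m\le e^{-\gamma'm^\beta}.
\end{equation}
These come from \cite[Theorems (8.61) and (8.65)]{Gri}, in the site version also used in \cite{HR,HK}.

\begin{proof}[Proof of Theorem \ref{gensup}]
Let $u_n(x)$ be the least integer $u$ with $\pee_p(\mee_n\le u)\ge e^{-e^{-x}}$. Since $\mee_n\uparrow\infty$ a.s., we have $u_n(x)\uparrow\infty$. By \eqref{stretched} and a union bound, $u_n(x)\le\sqrt n$ for large $n$. It therefore suffices to show that $\pee_p(\mee_n=m)\to0$ whenever $m\to\infty$ with $m=O(\sqrt n)$.

Fix an integer $K\ge2$ with $\gamma'K^\beta>\gamma$. By \eqref{stretched} and \eqref{tails}, $\pi_m\le2Kmq_m$ for large $m$, and $\pi_{Km}$ is negligible. By \eqref{ratio},
\begin{equation}\label{atom}
\pee_p(\mee_n=m)\le|B_n|(q_m-q_{m+1})+|\partial B_n|\pi_m=o(\lambda_{n,m}).
\end{equation}

Now let $E_y=\{m\le|\ce(y)|<Km\}$ and $N=\sum_{y\in B_{n-Km}}\one_{E_y}$, so that $\E N\sim\lambda_{n,m}$. Let $T$ be the number of other finite clusters of size at least $m$ that have a neighbor in common with $\cee(0)$. The events that $A$ and $A'$ are clusters are independent when $\bar A\cap\bar A'=\varnothing$. Hence
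\[
\operatorname{Var}N\le|B_{n-Km}|\,\E[\one_{E_0}(1+T)].
\]
On $E_0$ we have $T\le Cm$. If also $T\ge K$, then a set $\Gamma$ of at most $K$ sites of $B_{Km}$ joins $K+1$ finite clusters of size at least $m$. By Lemma \ref{glue}, this has probability at most $C|B_{Km}|^K\pi_{Km}$, which is negligible. So $\operatorname{Var}N\le(K+1)\E N$ for large $m$, and Chebyshev's inequality gives
\[
\pee_p(\mee_n<m)\le\pee_p(N=0)\le C/\lambda_{n,m}.
\]
Apply this with $m+1$ in place of $m$ and multiply by \eqref{atom}. By \eqref{ratio}, the result is $\pee_p(\mee_n=m)^2=o(1)$.
\end{proof}

\subsection{The error term in the subcritical law}

This section only justifies the second correction described after Theorem \ref{gensub}. Subcritical site percolation satisfies the hypotheses of \cite[Theorem 3.6]{HR} with $\xi=\zeta$, by \eqref{ratio} and Step 1 above.

\begin{proposition}\label{norate}
Let $d\ge2$ and $p<p_c$. There are no sequences $v_n\to\infty$ and $a_n\in[e^{-\zeta},1]$, and no $\rho>0$, such that
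$\pee_p(\mee_n\le v_n+x)=e^{-a_ne^{-\zeta x}}+O(n^{-\rho})$ for both $x=0$ and $x=1$.
\end{proposition}

\begin{proof}
Suppose that they exist. We may take $v_n$ to be an integer. Theorem \ref{sub} forces $v_n=u_n+O(1)=O(\log n)$, and Theorem \ref{explicit} then gives $\lambda_{n,v_n+x+1}=a_ne^{-\zeta x}+O(n^{-c})$ for $x=0,1$. Hence $q_{m+1}/q_m=e^{-\zeta}+O(e^{-cm})$ at $m=v_n+1$. Since $q_{v_{n+1}+1}/q_{v_n+1}=a_{n+1}/a_n+o(1)$, \eqref{ratio} shows that $|v_{n+1}-v_n|\le1$ eventually, so this covers every large $m$. Therefore
\begin{equation}\label{pure}
f_m:=q_m-q_{m+1}\sim De^{-\zeta m}\qquad\text{for some }D\in(0,\infty).
\end{equation}

We contradict this with the concatenation argument of Madras \cite{Mad95}. We have $f_m=\sum_Aw(A)$, summed over connected sets of $m$ sites with left endpoint $0$, where $w(A)=p^{|A|}(1-p)^{|\bar A\setminus A|}$. Take two such sets $A,A'$. The difference set $A-A'$ has at least $m$ points, so for one of the first two coordinate directions it meets at least $\sqrt m$ lines in that direction. Each of these lines contains a point $v$ at distance exactly $2$ from $A-A'$, and then $\dist(A,A'+v)=2$.

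Adding a common neighbor $z$ of $A$ and $A'+v$ to their union gives a connected set $S$ of $2m+1$ sites, with $w(S)\ge p(1-p)^{2d}w(A)w(A')$. Removing any site other than $z$ from $S$ leaves a component of more than $m$ sites. So $S$ determines $z$, and up to translation it arises from at most two triples $(A,A',v)$. Thus $2f_{2m+1}\ge p(1-p)^{2d}\sqrt m\,f_m^2$, which contradicts \eqref{pure}.
\end{proof}

\end{document}
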